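\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{An Explicit Singular Solution\\ of the Special Lagrangian Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Abstract.} We give a short proof, by an explicit formula, of the theorem of Nadirashvili and Vl\u adu\c t on $C^{1,1/3}$ solutions of the special Lagrangian equation.

\section{Introduction}

This note concerns the special Lagrangian equation [HL1] in three variables,
\begin{equation}\label{sle}
\F(D^2u):=\arctan\lambda_1+\arctan\lambda_2+\arctan\lambda_3=\theta ,
\end{equation}
where $\lambda_1,\lambda_2,\lambda_3$ are the eigenvalues of $D^2u$ and the phase $\theta\in(-3\pi/2,3\pi/2)$ is a constant. For a ball $B\subset\R^3$ and continuous data $f$, the Dirichlet problem
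\begin{equation}\label{dir}
\begin{cases}\F(D^2u)=\theta&\text{in }B,\\ u=f&\text{on }\partial B\end{cases}
\end{equation}
has a unique weak solution in the sense of Harvey and Lawson [HL2].

If $|\theta|\ge\pi/2$, this solution is analytic in $B$; see [WY2] and the references there. Nadirashvili and Vl\u adu\c t [NV] discovered that regularity fails for all the remaining phases. Their proof starts from three quartic approximate solutions, checked by computer algebra. It corrects them by the Cauchy--Kovalevskaya theorem, expands the eigenvalues of the Hessian, and appeals to the Eisenbud--Levine degree formula in order to take a Legendre transform.

Wang and Yuan [WY1] gave a second proof, with a systematic choice of the approximate solution and an elementary argument in place of the degree formula. It still uses the Cauchy--Kovalevskaya theorem and eigenvalue expansions, followed by two rotations of the gradient graph, after each of which the graph property must be checked. It also yields the exponents $1/5,1/7,\dots$, which we do not treat. Later Mooney and Savin [MS] found Lipschitz solutions which are not $C^1$, again with the help of the Cauchy--Kovalevskaya theorem.

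Our purpose is to prove the theorem of [NV] by writing a solution down. For every $\theta\in(-\pi/2,\pi/2)$ we obtain a ball $B$ and an analytic function $f$ on $\partial B$ such that the solution $u$ of \eqref{dir} has the following properties:

\smallskip
$(i)$ $u\in C^{1,1/3}(\overline B)$;

\smallskip
$(ii)$ $u\notin C^{1,\delta}(B)$ for any $\delta>1/3$.

\smallskip
The graph of $\nabla u$ is parametrized by elementary functions, with one formula for all phases. The equation is checked by computing a cross product, and the graph property comes from the monotonicity of a function of one variable. No approximate solution, local existence theorem or eigenvalue expansion is needed.

The submanifold we use is known. Up to a rigid motion it is one of Joyce's special Lagrangian $3$-folds swept out by paraboloids [J], and identity \eqref{evol} below is his evolution equation. The same trigonometric family appears in the work of Tsai, Tsui and Wang [TTW, \S\S 3.1, 4]. Fan, Li and Wang [FLW] recently used Joyce's helicoidal examples to produce smooth solutions violating gradient estimates. The ideas of rotating the complex coordinates separately, and of reducing injectivity to monotonicity in one variable, come from [WY1]; the latter is also used in [MS]. What we add is a position of Joyce's $3$-fold in which it is locally a graph with a single singular point. We have not found this observation in the literature, though we have not seen the 2025 preprint {\em Explicit solutions to the special Lagrangian equation} cited in [L].

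\section{Weak Solutions of Harvey and Lawson}

We recall the definitions of [HL2] in the case of equation \eqref{sle}. The function $\F$ on symmetric matrices is odd, and $\F(A)<\F(A')$ whenever $A'-A$ is positive definite. Thus $F_\theta=\{A:\F(A)\ge\theta\}$ is a Dirichlet set in the terminology of [HL2], and its dual set is $F_{-\theta}$.

A continuous function $g$ on an open ball $B$ is {\em subaffine} if, for every compact $K\subset B$ and every affine function $\ell$, the inequality $g\le\ell$ on $\partial K$ implies $g\le \ell$ on $K$. A continuous function $u$ is {\em of type} $F_\theta$ if $u+v$ is subaffine for every $v\in C^2(B)$ with $\F(D^2v)\ge-\theta$. It is a {\em Harvey--Lawson solution} of \eqref{sle} if $u$ is of type $F_\theta$ and $-u$ is of type $F_{-\theta}$.

\medskip
{\bf Theorem} ([HL2, Theorem 6.2]). {\em For every ball $B$ and every $f\in C(\partial B)$ there is exactly one $u\in C(\overline B)$ which is a Harvey--Lawson solution of \eqref{sle} in $B$ and equals $f$ on $\partial B$.}

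\medskip
We use only the uniqueness, and only in order to speak of {\em the} solution of \eqref{dir}.

\section{An Explicit Special Lagrangian Submanifold}

From now on $\theta\in(-\pi/2,\pi/2)$ is fixed. We first put the equation in matrix form, as in [HL1]. A star denotes the conjugate transpose.

\medskip
{\bf Lemma 3.1.} {\em Let $H$ be a real $3\times3$ matrix and $M=I+iH$. If $M^*M$ is real and $e^{-i\theta}\det M\in[0,\infty)$, then $H$ is symmetric and $\F(H)=\theta$.}

\medskip
{\em Proof.} The imaginary part of $M^*M$ is $H-H^T$, so $H$ is symmetric. Hence
$$\det M=\prod_j(1+i\lambda_j)=e^{i\F(H)}\prod_j(1+\lambda_j^2)^{1/2},$$
and $\F(H)-\theta$ is a multiple of $2\pi$. It vanishes because $|\F(H)|<3\pi/2$ and $|\theta|<\pi/2$. \hfill$\square$

\medskip
Put
$$\beta=\frac\pi8-\frac\theta4\in\Bigl(0,\frac\pi4\Bigr),\qquad \omega=e^{-i\beta},\qquad\text{so that}\quad i\omega^4=e^{i\theta}.$$
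Define two plane curves
$$w(t)=\omega^2\cos t+i\omega\sin t,\qquad \gamma(t)=i\int_0^t(\cos^2s+\omega^2\sin^2s)\,ds,$$
and an analytic map $\Phi:\R^3\to\C^3$,
\begin{equation}\label{phi}
\Phi(p,q,t)=\Bigl(p\,w(t),\ \ q\,w(-t),\ \ \frac{\omega}{2}(q^2-p^2)+\gamma(t)\Bigr).
\end{equation}
Near the origin, $\Phi$ will parametrize the graph $\{X+i\nabla u(X)\}$. The singularity comes from the curve $\gamma$, which has an inflection point with a vertical tangent:
\begin{equation}\label{gam}
\re\gamma(t)=\sin2\beta\int_0^t\sin^2s\,ds\sim\frac{\sin2\beta}{3}\,t^3,\qquad \im\gamma(t)\sim t\qquad(t\to0).
\end{equation}

\medskip
{\bf Proposition 3.1.} {\em At every point, the matrix $D\Phi$ with columns $\Phi_p,\Phi_q,\Phi_t$ has $(D\Phi)^*D\Phi$ real and $e^{-i\theta}\det D\Phi\in[0,\infty)$.}

\medskip
{\em Proof.} We extend the dot and cross products complex bilinearly to $\C^3$. Since $\Phi_p=(w(t),0,-\omega p)$ and $\Phi_q=(0,w(-t),\omega q)$, we have
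$$N:=\Phi_p\times\Phi_q=\bigl(\omega p\,w(-t),\ -\omega q\,w(t),\ w(t)w(-t)\bigr),$$
where $w(t)w(-t)=\omega^4\cos^2t+\omega^2\sin^2t$. As $\overline\omega=\omega^{-1}$, the definitions give
$$w'(t)=i\omega\cos t-\omega^2\sin t=i\omega^3\,\overline{w(-t)},\qquad \gamma'(t)=i\omega^4\,\overline{w(t)w(-t)}.$$
Therefore
\begin{equation}\label{evol}
\Phi_t=\bigl(p\,w'(t),\ -q\,w'(-t),\ \gamma'(t)\bigr)=i\omega^4\,\overline N=e^{i\theta}\,\overline N .
\end{equation}
It follows that $\det D\Phi=N\cdot\Phi_t=e^{i\theta}|N|^2$ and that $\Phi_p\cdot\overline{\Phi_t}=\Phi_q\cdot\overline{\Phi_t}=0$. The remaining Hermitian product of distinct columns is $\Phi_p\cdot\overline{\Phi_q}=-pq$, which is real. \hfill$\square$

\section{Projection to $\R^3$}

We now invert the real part of $\Phi$. Write $X=(x,y,z)$, and let $B_r$ be the open ball $|X|<r$.

\medskip
{\bf Lemma 4.1.} {\em There are $r>0$ and a map $G\in C^{0,1/3}(B_r,\R^3)$ with $\re\Phi(G(X))=X$. Away from the origin, $G$ is analytic and $\det DG>0$. Moreover $G(0)=0$, and $G$ maps the $z$-axis into the $t$-axis.}

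\medskip
{\em Proof.} Let $a(t)=\re w(t)=\cos2\beta\cos t+\sin\beta\sin t$. Since $0<\beta<\pi/4$, we can fix $\rho\in(0,\pi/2)$ such that $a>0$ and $a'>0$ on $[-\rho,\rho]$. For $|t|\le\rho$, the equation $\re\Phi(p,q,t)=X$ says that $p=x/a(t)$, $q=y/a(-t)$ and
\begin{equation}\label{zed}
z=Z(x,y,t):=\frac{\cos\beta}{2}\left(\frac{y^2}{a(-t)^2}-\frac{x^2}{a(t)^2}\right)+\sin2\beta\int_0^t\sin^2s\,ds .
\end{equation}
The derivative
$$Z_t=\cos\beta\left(\frac{a'(t)}{a(t)^3}\,x^2+\frac{a'(-t)}{a(-t)^3}\,y^2\right)+\sin2\beta\,\sin^2t$$
is positive unless $x=y=t=0$, and $Z_t\ge ct^2$ for a constant $c>0$.

In particular $Z(0,0,-\rho)<0<Z(0,0,\rho)$, so $Z(x,y,-\rho)<z<Z(x,y,\rho)$ for all $X$ in some ball $B_r$. For such $X$, equation \eqref{zed} has exactly one root $t=T(X)$ in $(-\rho,\rho)$, and $T(0)=0$. Set
$$G(X)=\left(\frac{x}{a(T)},\ \frac{y}{a(-T)},\ T\right).$$
If $X\ne0$, then $(x,y,T)\neq0$, and so $Z_t(x,y,T)>0$. By the implicit function theorem $G$ is analytic near $X$, and
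$$\det DG=\frac1{a(T)\,a(-T)\,Z_t}>0 .$$
Finally, let $X_1,X_2\in B_r$ and $t_j=T(X_j)$. Integrating $Z_t\ge ct^2$ gives
\begin{align*}
\frac c{12}|t_1-t_2|^3\le\frac c3|t_1^3-t_2^3|&\le|Z(x_1,y_1,t_1)-Z(x_1,y_1,t_2)|\\
&\le|z_1-z_2|+|Z(x_2,y_2,t_2)-Z(x_1,y_1,t_2)|\\
&\le C|X_1-X_2| .
\end{align*}
Thus $T$, and with it $G$, belongs to $C^{0,1/3}(B_r)$. \hfill$\square$

\medskip
As in [NV], where a maximum principle of Alexandrov is quoted for this purpose, we need to know that one exceptional point does no harm. We include the standard argument.

\medskip
{\bf Proposition 4.1.} {\em Let $B$ be a ball centered at $0$. If $u\in C^1(B)\cap C^2(B\setminus\{0\})$ satisfies \eqref{sle} in $B\setminus\{0\}$, then $u$ is a Harvey--Lawson solution in $B$.}

\medskip
{\em Proof.} Suppose that $u$ is not of type $F_\theta$. Then there are $v\in C^2(B)$ with $\F(D^2v)\ge-\theta$, an affine function $\ell$ and a compact $K\subset B$ such that $g=u+v-\ell$ satisfies $\max_Kg>\max_{\partial K}g$. The same inequality holds for
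$$h=g+\eta|X|^2+\xi\cdot X$$
if $\eta>0$ and $\xi\in\R^3$ are small. Choose $\xi\ne-\nabla g(0)$. Then $\nabla h(0)\neq0$, so $h$ attains its maximum over $K$ at an interior point other than $0$. At that point $D^2u\le-D^2v-2\eta I$, whence
$$\theta=\F(D^2u)<\F(-D^2v)\le\theta ,$$
a contradiction. The same argument applies to $-u$ and $-\theta$. \hfill$\square$

\medskip
The theorem of Nadirashvili and Vl\u adu\c t follows.

\medskip
{\bf Theorem 4.1.} {\em For every $\theta\in(-\pi/2,\pi/2)$ there are a ball $B=B_\varepsilon\subset\R^3$ and an analytic function $f$ on $\partial B$ such that the unique Harvey--Lawson solution $u$ of \eqref{dir} is analytic away from the origin and satisfies

\smallskip
$(i)$ $u\in C^{1,1/3}(\overline B)$;

\smallskip
$(ii)$ for every $\delta>1/3$, $u$ is not $C^{1,\delta}$ in any neighborhood of the origin.}

\medskip
{\em Proof.} Take $G$ from Lemma 4.1 and write
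$$\Phi(G(X))=X+iV(X),\qquad X\in B_r .$$
The real vector field $V$ belongs to $C^{0,1/3}(B_r)$ and is analytic in $B_r\setminus\{0\}$. There we have
$$I+iDV=D\Phi\,DG ,$$
with $DG$ real and $\det DG>0$. By Proposition 3.1 this matrix satisfies the hypotheses of Lemma 3.1. Hence $DV$ is symmetric and $\F(DV)=\theta$.

The punctured ball is simply connected, so on it $V=\nabla u$ for an analytic solution $u$ of \eqref{sle}. Since $V$ is bounded, $u$ is Lipschitz and extends to the origin. Since $V$ is continuous, the mean value theorem gives $\nabla u(0)=V(0)$. Thus $u\in C^{1,1/3}(B_r)$.

Let $\varepsilon=r/2$ and $f=u|_{\partial B_\varepsilon}$. Then $f$ is analytic, and by Proposition 4.1 the function $u$ is the Harvey--Lawson solution of \eqref{dir}. This proves $(i)$.

On the $z$-axis, $G=(0,0,t)$ with $t\to0$ as $z\to0$, and \eqref{phi} gives $z+iu_z(0,0,z)=\gamma(t)$. By \eqref{gam},
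$$u_z(0,0,z)-u_z(0,0,0)\sim\left(\frac{3z}{\sin2\beta}\right)^{1/3}\qquad(z\to0),$$
which proves $(ii)$. \hfill$\square$

\medskip
{\em Remark 4.1.} The potential itself is an envelope of quadratic polynomials. With $A=\im w/\re w$, and up to an additive constant,
$$u(X)=\max_{|t|\le\rho}\left\{\frac{A(t)x^2+A(-t)y^2-z^2\tan\beta}{2}+tz-\frac{\sin2\beta}{4}\,(t^2-\sin^2t)\right\}.$$
Indeed, $A'=\cos\beta/a^2$, so the $t$-derivative of the expression in braces is $z-Z(x,y,t)$, and the maximum is attained only at $t=T(X)$. The gradient of the right-hand side is therefore $(A(T)x,\,A(-T)y,\,T-z\tan\beta)$. This equals $V$, because the third component of \eqref{phi} satisfies $\im(\overline\omega\,\Phi_3)=t\cos\beta$.

\bigskip\bigskip
\centerline{\bf REFERENCES}
\bigskip

\noindent [FLW] Z. Fan, C. Li, Z. Wang; {\it Failure of interior H\"older and gradient estimates for the subcritical special Lagrangian equation}, arXiv:2609.01531.

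\medskip
\noindent [HL1] R. Harvey, H. B. Lawson Jr.; {\it Calibrated geometries}, Acta Math. 148 (1982), 47--157.

\medskip
\noindent [HL2] F. R. Harvey, H. B. Lawson Jr.; {\it Dirichlet duality and the nonlinear Dirichlet problem}, Comm. Pure Appl. Math. 62 (2009), 396--443.

\medskip
\noindent [J] D. Joyce; {\it Constructing special Lagrangian $m$-folds in $\C^m$ by evolving quadrics}, Math. Ann. 320 (2001), 757--797; arXiv:math/0008155.

\medskip
\noindent [L] C. Li; {\it Nonpolynomial entire solutions of the special Lagrangian equation with critical phase}, arXiv:2611.34517.

\medskip
\noindent [MS] C. Mooney, O. Savin; {\it Non-$C^1$ solutions to the special Lagrangian equation}, Duke Math. J. 173 (2024); arXiv:2303.14282.

\medskip
\noindent [NV] N. Nadirashvili, S. Vl\u adu\c t; {\it Singular solution to special Lagrangian equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 1179--1188; arXiv:0902.1436.

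\medskip
\noindent [TTW] C.-J. Tsai, M.-P. Tsui, M.-T. Wang; {\it An ansatz for constructing explicit solutions of Hessian equations}, arXiv:2506.17701.

\medskip
\noindent [WY1] D. Wang, Y. Yuan; {\it Singular solutions to special Lagrangian equations with subcritical phases and minimal surface systems}, Amer. J. Math. 135 (2013), 1157--1177; arXiv:1105.1831.

\medskip
\noindent [WY2] D. Wang, Y. Yuan; {\it Hessian estimates for special Lagrangian equations with critical and supercritical phases in general dimensions}, Amer. J. Math. 136 (2014), 481--499.

\end{document}
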